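\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\opn}{\|e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}}

\begin{document}
\title{Sharp estimates in Lorentz spaces for Schr\"odinger heat semigroups with nonradial and critical\\ inverse square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $N\ge2$, $\Omega:=\R^N\setminus\{0\}$ and $\omega_*:=(N-2)^2/4$.
We consider a Schr\"odinger operator $H:=-\Delta+V$ on $L^2(\R^N)$ under the condition
$$
(V)\quad\left\{
\begin{array}{ll}
{\rm(i)} & \mbox{$V$ is real-valued and measurable, and $\sup_{x\in\Omega}|x|^2|V(x)|<\infty$};\vspace{4pt}\\
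{\rm(ii)} & \int_{\Omega}\{|\nabla\phi|^2+V\phi^2\}\,dx\ge0\quad\mbox{for all $\phi\in C_0^\infty(\Omega)$}.
\end{array}\right.
$$
Here $H$ is the Friedrichs extension from $C_0^\infty(\Omega)$, which is the usual operator when $V$ is bounded.
Its heat kernel $K(x,y,t)$ defines the action of $e^{-tH}$ on Lorentz spaces.
Our subject is the operator norm $\opn\in(0,\infty]$ for $(p,q,\sigma,\theta)$ in
$$
\Lambda:=\left\{(p,q,\sigma,\theta)\in[1,\infty]^4:\
\begin{array}{ll}
p\le q, & \sigma=p\ \mbox{ if }p\in\{1,\infty\},\\
\sigma\le\theta\ \mbox{ if }p=q, & \theta=q\ \mbox{ if }q\in\{1,\infty\}
\end{array}\right\}.
$$
The work of Simon \cite{S} and Davies and Simon \cite{DS} ties such norms to the positive harmonic functions for $H$.
We ask how far the size of a positive harmonic function determines them.

We write $f\preceq g$ if $f\le Cg$ with $C$ independent of points, times and radii, and $f\asymp g$ if $f\preceq g\preceq f$.
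A prime on an exponent denotes its H\"older conjugate. Put
$$
B_r:=\{0<|x|<r\},\qquad S_r:=\{|x|=r\},\qquad D(a,b):=\{a<|x|<b\},
$$
and let $\bar f(r)$ be the mean value of $f$ on $S_r$.
We fix a function $U$ such that
\begin{equation}\label{U}
U>0,\quad -\Delta U+VU=0\quad\mbox{in }\Omega,\qquad\int_0^1\frac{dr}{r^{N-1}\bar U(r)^2}=\infty.
\end{equation}
Such a function exists by Lemma~\ref{exist}. If $V$ is bounded, any positive solution in $\R^N$ will do.

Ioku, Ishige and Yanagida \cite{IIY} treated radial potentials $V\in C^1([0,\infty))$ with $r^3V'$ bounded and
$V(r)=\omega r^{-2}+O(r^{-2-a})$ as $r\to\infty$, where $\omega>-\omega_*$ and $a>0$. For these,
\begin{equation}\label{A}
U(x)\asymp(1+|x|)^{-A},\qquad A=\frac{N-2\mp\sqrt{(N-2)^2+4\omega}}2,
\end{equation}
with the upper sign for subcritical $H$ and the lower sign for critical $H$.
Assuming $A<N/2$, they found the rate of $\opn$ for large $t$ on the whole of $\Lambda$.
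Ishige, Kabeya and Ouhabaz \cite{IKO} obtained heat kernel bounds for radial potentials which may also have an inverse square singularity at the origin, and they allowed $\omega=-\omega_*$.
For such potentials, with a derivative bound, Ishige and Tateishi \cite{IT1,IT2} proved
\begin{equation}\label{IT}
\opn\asymp t^{-\frac N2}\frac{\|U\|_{L^{p',\sigma'}(B_{\sqrt t})}\|U\|_{L^{q,\theta}(B_{\sqrt t})}}{\bar U(\sqrt t)^2},\qquad t>0,
\end{equation}
together with estimates of derivatives.
These results require radial symmetry, convergence of $r^2V(r)$ at a power rate, and $A<N/2$.
The borderline case $A=N/2$ is explicitly left aside in \cite[Remark~1.1]{IT1}.

If $\int_{B_r}U^2dx\asymp r^N\bar U(r)^2$, then the measure $U^2dx$ is doubling, and the theory of Grigor'yan and Saloff-Coste \cite{GS1} gives a route to Gaussian bounds without symmetry; see also \cite{GMS}.
For $A\ge N/2$, however, doubling and the uniform parabolic Harnack inequality fail.
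For potentials with slower decay, see \cite{CW}.
\medskip

In this paper we remove the three restrictions above. Set
$$
M(r):=\int_{B_r}U^2\,dx.
$$
If $M$ is finite, define $\kappa(r)\in(0,r)$ by $M(\kappa(r))=M(r)/2$. Our only further hypothesis is
$$
(P)\qquad M(1)<\infty\quad\mbox{and}\quad
\int_{\kappa(r)}^r\frac{ds}{s^{N-1}\bar U(s)^2}\preceq\frac1{r^{N-2}\bar U(r)^2}\quad\mbox{for all }r>0.
$$
It says that the annulus $E_r:=D(\kappa(r),r)$, which carries the outer half of the mass of $B_r$, contains no bottleneck.
Put
$$
U_*(x):=\frac{|x|^{2-N}}{U(x)},\qquad
\Phi(f,E):=\frac{\|f\|_{L^{p',\sigma'}(E)}\|f\|_{L^{q,\theta}(E)}}{\|f\|_{L^2(E)}^2}.
$$
Up to constants, $\Phi(f,E)$ is the norm from $L^{p,\sigma}$ to $L^{q,\theta}$ of the orthogonal projection onto $f\chi_E$.

\begin{theorem}\label{T1}
Assume $(V)$ and $(P)$. Then, for any $(p,q,\sigma,\theta)\in\Lambda$,
\begin{equation}\label{main}
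\opn\asymp\Phi(U,B_{\sqrt t})+\Phi(U_*,E_{\sqrt t})\quad\mbox{for all }t>0.
\end{equation}
In particular, the two sides are finite or infinite together.
\end{theorem}

This is deduced from a two-sided estimate of the heat kernel, for which $(P)$ is also necessary. Define
$$
W(x,t):=\left\{\begin{array}{ll}
0 & \mbox{if }|x|\le\kappa(\sqrt t),\\
t^{\frac{N-2}2}\bar U(\sqrt t)\,U_*(x) & \mbox{if }x\in E_{\sqrt t},\\
1 & \mbox{if }|x|\ge\sqrt t,
\end{array}\right.
$$
$$
{\mathcal K}_b(x,y,t):=\frac{U(x)U(y)}{M(\sqrt t)}e^{-\frac{|x|^2+|y|^2}{bt}}+t^{-\frac N2}W(x,t)W(y,t)e^{-\frac{|x-y|^2}{bt}}.
$$

\begin{theorem}\label{T2}
Assume $(V)$ and $M(1)<\infty$. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] Condition $(P)$ holds.
\item[{\rm(b)}] There is $C\ge1$ such that $C^{-1}{\mathcal K}_{1/C}\le K\le C{\mathcal K}_C$ in $\Omega\times\Omega\times(0,\infty)$.
\item[{\rm(c)}] $K(x,y,t)\succeq U(x)U(y)/M(\sqrt t)$ for all $t>0$ and $x,y\in B_{\sqrt t}$.
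\end{itemize}
\end{theorem}

Next we turn to conditions on $V$ itself.
For $\Theta\in L^\infty({\bf S}^{N-1})$, let $\nu$ be the first eigenvalue of $-\Delta_{{\bf S}^{N-1}}+\Theta$, and put
$$
Q(x):=|x|^2V(x)-\Theta(x/|x|)+\nu+\omega_*.
$$
We say that $V$ satisfies $(O)$ at $0$ (resp.\ at $\infty$) if, for some $\Theta$,
$$
(O)\qquad\liminf Q(x)>0\quad\mbox{or}\quad\limsup Q(x)<1\qquad\mbox{as $|x|\to0$ (resp.\ $|x|\to\infty$)}.
$$
Taking $\Theta=0$, we see that $(O)$ holds whenever
\begin{equation}\label{osc}
\limsup|x|^2V(x)-\liminf|x|^2V(x)<1.
\end{equation}
In particular, a bounded potential satisfies $(O)$ at $0$.

\begin{theorem}\label{T3}
\begin{itemize}
\item[{\rm(I)}] Assume $(V)$. If $V$ satisfies $(O)$ at $0$ and at $\infty$, then $(P)$ holds.
\item[{\rm(II)}] For every $N\ge2$ there is a bounded radial potential $V$ satisfying $(V)$ and
$$
0\le|x|^2V(x)+\omega_*\le1\quad\mbox{for }|x|\ge1,
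$$
such that \eqref{main} fails for $(p,q)=(1,\infty)$, and
\begin{equation}\label{nondoubling}
\limsup_{t\to\infty}\frac{\|e^{-tH}\|_{(L^1\to L^\infty)}}{\|e^{-2tH}\|_{(L^1\to L^\infty)}}=\infty.
\end{equation}
\end{itemize}
\end{theorem}

Thus \eqref{main} holds for all bounded potentials satisfying $(V)$ and $\omega_1\le|x|^2V\le\omega_2$ near infinity exactly when $[\omega_1,\omega_2]$ does not contain $[-\omega_*,1-\omega_*]$. The constant $1$ in \eqref{osc} is optimal.

Assertion (II) also shows that, under $(V)$ alone, \emph{no} formula in terms of the size of $U$ can give the decay rate.
Indeed, the potential $2V(\sqrt2x)$ has the harmonic function $U(\sqrt2x)\asymp U(x)$, while its semigroup has norm $2^{N/2}\|e^{-2tH}\|_{(L^1\to L^\infty)}$.
We do not determine the norms when $(P)$ fails, and we do not claim that $(P)$ is necessary for \eqref{main}.

The second term in \eqref{main} cannot be omitted (Remark~\ref{second}). It simplifies when the potential has a limit profile, however slow the convergence.

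\begin{corollary}\label{C1}
Assume $(V)$, and $(O)$ at $0$. Suppose that $|x|^2V(x)-\Theta(x/|x|)\to0$ as $|x|\to\infty$ for some $\Theta\in L^\infty({\bf S}^{N-1})$.
Then, for any $(p,q,\sigma,\theta)\in\Lambda$,
\begin{equation}\label{cor}
\opn\asymp\Phi(U,B_{\sqrt t})+t^{-\frac N2(\frac1p-\frac1q)}\quad\mbox{for all }t>0.
\end{equation}
\end{corollary}

If $M(r)\asymp r^N\bar U(r)^2$, this is \eqref{IT}.
Under \eqref{A} and for $t\ge2$, the norm $\|U\|_{L^{q,\theta}(B_{\sqrt t})}$ is comparable to $t^{\frac N{2q}-\frac A2}$, $(\log t)^{1/\theta}$ or $1$ according as $A<N/q$, $A=N/q$ or $A>N/q$.
Hence Corollary~\ref{C1} supplies all the rates missing from \cite{IIY}. For $A=N/2$ they are given in Table~1.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c|}
\hline
 & $1\le p<2$ & $p=2$ & $2<p\le\infty$\\ \hline\hline
$1\le q<2$ & $t^{\frac N{2q}-\frac N4}(\log t)^{-1}$ & -- & --\\ \hline
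$q=2$ & $(\log t)^{-\frac1{\theta'}}$ & $1$ & --\\ \hline
$2<q\le\infty$ & $(\log t)^{-1}$ & $(\log t)^{-\frac1\sigma}$ & $t^{\frac N4-\frac N{2p}}(\log t)^{-1}$\\ \hline
\end{tabular}
\caption{Rates of $\opn$ for $A=N/2$ and $t\ge2$}
\end{table}

\noindent
For $A>N/2$, with $\beta:=N/A<2$, we get
$$
\opn\asymp\left\{\begin{array}{llcll}
t^{\frac N{2q}-\frac A2} & \mbox{if }q<\beta, &\quad& (\log t)^{\frac1\theta} & \mbox{if }q=\beta,\\
t^{\frac N{2p'}-\frac A2} & \mbox{if }p'<\beta, && (\log t)^{\frac1{\sigma'}} & \mbox{if }p'=\beta,\\
1 & \mbox{otherwise}, &&&
\end{array}\right.
$$
for $t\ge2$. Some entries are older for special potentials or exponents.
The growth rates $t/\log t$ $(N=4)$ and $t$ $(N\ge5)$ in $L^\infty$ for short range critical potentials go back to \cite{S}, and norms from $L^2$ for critical radial potentials were studied in \cite{IK}.
\medskip

Let us describe the proof. After dividing by $U$, we have a diffusion with reference measure $U^2dx$.
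As in \cite{IIY}, we treat the inside and the outside of a parabolic cone separately.
Inside the cone we cut a ball $B_R$ along a sphere of radius comparable to $\kappa(R)$.
Condition $(P)$ implies that the diffusion leaves each of the two pieces in a time of order $R^2$.
The kernel is therefore governed by its values on two spheres, and energy estimates give these values.
Cutting and gluing heat kernels is an idea of \cite{GS2}.
The use of resistance inequalities follows \cite{BCK}, and (c)$\Rightarrow$(a) in Theorem~\ref{T2} is the argument of Kusuoka and Stroock \cite{KS}; compare \cite{GIS}.

Section~2 contains local estimates and consequences of $(P)$.
Section~3 deals with the two pieces and the two spheres, and Section~4 with the full kernel.
Theorems~\ref{T1} and \ref{T2} are proved in Section~5, and Theorem~\ref{T3} and Corollary~\ref{C1} in Section~6.

\section{Preliminaries}
Condition $(V)$ is assumed in Sections~2--5.
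For the moment, let $U$ be any positive solution of $-\Delta U+VU=0$ in $\Omega$.
By scaling and the Harnack inequality on annuli, there is $d>0$ such that
\begin{equation}\label{poly}
U(x)\preceq\left(\frac{|x|}{|y|}+\frac{|y|}{|x|}\right)^dU(y),\qquad x,y\in\Omega.
\end{equation}
Set $d\mu:=U^2dx$, $Z_r:=D(r/2,2r)$ and
$$
\gamma(r):=r^{N-2}\bar U(r)^2,\qquad m(r):=r^2\gamma(r),\qquad\rho(a,b):=\int_a^b\frac{ds}{s\gamma(s)}.
$$
Then $\mu(D(a,b))\asymp\int_a^bs\gamma(s)\,ds$, $\mu(Z_r)\asymp m(r)$ and $\rho(r/2,2r)\asymp1/\gamma(r)$.
The Schwarz inequality along rays gives
\begin{equation}\label{res}
|\bar f(b)-\bar f(a)|^2\preceq\rho(a,b)\int_{D(a,b)}|\nabla f|^2d\mu,\qquad f\in H^1(D(a,b)).
\end{equation}

The unitary map $f\mapsto Uf$ from $L^2(\mu)$ to $L^2(dx)$ transforms $H$ into $-L$, where $L:=U^{-2}{\rm div}(U^2\nabla)$ has the Dirichlet form $\E(f):=\int|\nabla f|^2d\mu$.
The kernel of $P_t:=e^{tL}$ with respect to $\mu$ is
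$$
k(x,y,t):=\frac{K(x,y,t)}{U(x)U(y)},\qquad\mbox{and}\qquad P_t1\le1.
$$
For an annulus $D=D(a,b)$ with $0<a<b<\infty$, let $L_D$ be the Dirichlet realization of $L$, $P_t^D:=e^{tL_D}$ and $G_D:=(-L_D)^{-1}$.
The Dirichlet kernels $k_n$ of $D(1/n,n)$, extended by zero, increase to $k$.

By \eqref{poly}, the weight $U^2$ is comparable to a constant on each $Z_r$.
So the Caccioppoli inequality, the local boundedness of subsolutions, and the elliptic and parabolic Harnack inequalities \cite{Ar,GT,Mo} hold for $L$ on annuli of fixed ratio and on balls $B(x,r)$ with $r\le|x|/2$, with scale invariant constants.

\begin{lemma}\label{exist}
There exists a function $U$ satisfying \eqref{U}.
\end{lemma}
{\bf Proof.}
By $(V)$(ii) and strict domain monotonicity, the first Dirichlet eigenvalue of $-\Delta+V$ in $D(1/n,n)$ is positive.
Hence there is a positive solution $u_n$ in $D(1/n,n)$ which vanishes on $S_{1/n}$ and has $\bar u_n(1)=1$.
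A subsequence converges in $C^1_{\rm loc}(\Omega)$ to a positive solution $U$.
The functions $f_n:=u_n/U$ satisfy $Lf_n=0$ and tend to $1$ in $C^1_{\rm loc}(\Omega)$, so that
$$
\int_{D(1/n,1)}|\nabla f_n|^2d\mu=\int_{S_1}f_n\,\partial_rf_n\,U^2dS\to0.
$$
By \eqref{res}, $\rho(1/n,1)\to\infty$. $\Box$
\medskip

From now on $U$ satisfies \eqref{U}, that is, $\rho(0,1)=\infty$.
Let $\eta_{a,b}$ be the solution of $L\eta=0$ in $D(a,b)$ with $\eta=0$ on $S_a$ and $\eta=1$ on $S_b$.

\begin{lemma}\label{harm}
The function $\eta=\eta_{a,b}$ satisfies $\E(\eta)\asymp1/\rho(a,b)$. If $2a\le r\le b/2$, then on $S_r$
$$
\frac1{\gamma(r)\rho(a,b)}\preceq\eta\preceq\frac{\rho(a,r)}{\rho(a,b)},\qquad
\frac1{\gamma(r)\rho(a,b)}\preceq1-\eta\preceq\frac{\rho(r,b)}{\rho(a,b)}.
$$
Moreover, $\eta_{a,b}\to1$ pointwise in $B_b$ as $a\to0$.
\end{lemma}
{\bf Proof.}
The energy is bounded below by \eqref{res}, and above by the energy of $\rho(a,|x|)/\rho(a,b)$.
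If $\zeta\in H^1(D(a,b))$ equals $0$ on $S_a$ and a constant $\tau$ on $S_b$, then $\zeta-\tau\eta\in H_0^1$, whence
$\int\nabla\eta\cdot\nabla\zeta\,d\mu=\tau\E(\eta)$.

Take $\tau:=\min_{S_r}\eta$ and $\zeta:=\min\{\eta,\tau\}$.
Then \eqref{res} gives $\tau^2\preceq\rho(a,r)\E(\zeta)=\rho(a,r)\tau\E(\eta)$, and the Harnack inequality yields the upper bound for $\eta$.
Next let $\zeta$ be a radial cut-off function rising from $0$ to $1$ across $D(3r/4,5r/4)$.
The Schwarz, Caccioppoli and Harnack inequalities give $\E(\eta)\preceq\gamma(r)\min_{S_r}\eta$, which is the lower bound.
The same argument, with the two spheres exchanged, applies to $1-\eta$.
The last assertion follows from $\rho(0,b)=\infty$ and the maximum principle. $\Box$

\begin{lemma}\label{outer}
Let $0<\delta<1$. There is $C$ such that, for $t>0$ and $|x|,|y|\ge\delta\sqrt t$,
\begin{equation}\label{gauss}
C^{-1}t^{-\frac N2}e^{-\frac{C|x-y|^2}t}\le K(x,y,t)\le Ct^{-\frac N2}e^{-\frac{|x-y|^2}{Ct}},
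\end{equation}
\begin{equation}\label{chain}
K(z,y,t)\ge C^{-1}e^{-\frac{C|x-y|^2}t}K(z,x,t/2),\qquad z\in\Omega.
\end{equation}
If in addition $|x|\le\delta^{-1}\sqrt t$, then
\begin{equation}\label{kout}
C^{-1}e^{-\frac{C|y|^2}t}\le m(\sqrt t)\,k(x,y,t)\le Ce^{-\frac{|y|^2}{Ct}}.
\end{equation}
\end{lemma}
{\bf Proof.}
By scaling we may take $t=1$. Then $|V|\le C$ outside $B_{\delta/4}$.
The Davies--Gaffney inequality \cite{D} for $L$ states that
$\|\chi_Fe^{-sH}\chi_{F'}\|_{(L^2\to L^2)}\le e^{-{\rm dist}(F,F')^2/4s}$.
We take $F=B(x,\delta/2)$ and $F'=B(y,\delta/2)$, and use local boundedness of solutions in each variable. This gives the upper bound in \eqref{gauss}.

The points $x$ and $y$ can be joined outside $B_\delta$ by a curve of length at most $\pi|x-y|$.
A chain of $C(1+|x-y|^2)$ parabolic Harnack inequalities along this curve gives \eqref{chain}.
Comparison with the Dirichlet kernel of $B(x,\delta/2)$ shows that $K(x,x,1/2)\succeq1$, and the lower bound in \eqref{gauss} follows.
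Finally, \eqref{kout} follows from \eqref{gauss} and \eqref{poly}. $\Box$
\medskip

Suppose that $M$ is finite. Since $M(r)-M((1-\delta)r)\preceq\delta m(r)$ for $\delta\le1/2$, we have
\begin{equation}\label{M}
m(r)\preceq M(r),\qquad M(2r)\preceq M(r),\qquad\kappa(r)\le(1-\delta_0)r
\end{equation}
for some $\delta_0>0$. Condition $(P)$ reads $\rho(\kappa(r),r)\preceq1/\gamma(r)$.
Given $R>0$, we write
$$
a=a(R):=\kappa(R)/4,\qquad\eta_R:=\eta_{a,R}\quad\mbox{(extended by zero to $B_a$)},
$$
$$
w_R(x):=\frac{m(R)}{M(R)}+\frac{\gamma(R)}{\gamma(|x|)}\chi_{\{|x|>\kappa(R)\}}\quad\mbox{if }|x|\le R,\qquad w_R(x):=1\quad\mbox{if }|x|>R.
$$

\begin{lemma}\label{cons}
Assume $(P)$. The following hold uniformly in $R>0$.
\begin{itemize}
\item[{\rm(i)}] $\rho(a/4,4r)\asymp1/\gamma(r)$ and $\gamma(R)\preceq\gamma(r)$ for $a\le r\le R$.
\item[{\rm(ii)}] $M(R)\preceq R^2\gamma(\kappa(R))$ and $\displaystyle\int_0^{\kappa(R)}\frac{M(s)}{s\gamma(s)}\,ds\preceq R^2$.
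\item[{\rm(iii)}] $w_R\asymp m(R)/M(R)+\eta_R\preceq1$ for $|x|\le R$, $w_R\asymp1$ for $|x|\ge R/2$, and $1-\eta_R\succeq1$ for $|x|\le R/2$.
\item[{\rm(iv)}] $w_{R'}\asymp w_R$ in $\Omega$ for $R\le R'\le2R$.
\end{itemize}
\end{lemma}
{\bf Proof.}
We first note that
\begin{equation}\label{mono}
\gamma(r)\preceq\gamma(s)\quad\mbox{for }\kappa(r)\le s\le r.
\end{equation}
For $s\ge r/2$ this is \eqref{poly}. Otherwise $1/\gamma(s)\preceq\rho(s,2s)\le\rho(\kappa(r),r)\preceq1/\gamma(r)$.

If $\kappa(R)\le r\le R$, then $\kappa(r)\le\kappa(R)\le r$.
Hence $\rho(\kappa(R),r)\preceq1/\gamma(r)$ and $\gamma(R)\preceq\gamma(r)\preceq\gamma(\kappa(R))$.
With \eqref{poly} this proves (i). It also gives
$$
M(R)=2\mu(E_R)\asymp\int_{\kappa(R)}^Rs\gamma(s)\,ds\preceq R^2\gamma(\kappa(R)).
$$
Put $r_0:=R$ and $r_{j+1}:=\kappa(r_j)$. For $j\ge1$,
$$
\int_{r_{j+1}}^{r_j}\frac{M(s)}{s\gamma(s)}\,ds\le M(r_j)\rho(r_{j+1},r_j)\preceq\frac{M(r_{j-1})}{\gamma(r_j)}\preceq r_{j-1}^2.
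$$
Summing by means of \eqref{M}, we obtain (ii).

Lemma~\ref{harm} and (i) give $\eta_R\asymp\gamma(R)/\gamma(|x|)$ for $2a\le|x|\le R/2$, and $1-\eta_R\succeq1$ on $S_{R/2}$.
By the maximum principle, $\eta_R\asymp1$ for $R/2\le|x|\le R$, $1-\eta_R\succeq1$ for $|x|\le R/2$, and $\eta_R\preceq\gamma(R)/\gamma(a)$ for $|x|\le2a$.
Since $\gamma(R)/\gamma(|x|)\preceq m(R)/M(R)$ for $a\le|x|\le\kappa(R)$ by (ii), assertion (iii) follows.

Assertion (iv) is clear from (iii), \eqref{poly} and \eqref{M}, except when $\kappa(R)<|x|\le\kappa(R')$.
In that case $|x|=\kappa(R'')$ with $R<R''\le R'$, and (ii) gives $\gamma(R)/\gamma(|x|)\preceq m(R)/M(R)$. $\Box$

\section{Estimates in annuli and on spheres}
This section establishes the following proposition.

\begin{proposition}\label{P3}
Assume $(P)$. Let $R>0$ and $a=\kappa(R)/4$.
\begin{itemize}
\item[{\rm(I)}] Let $D=D(a,R)$, or $D=D(b,a)$ with $0<b<a$. For each integer $j\ge1$ there is $C_j$, independent of $R$ and $b$, such that
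$$
P_s^D1\le C_j(R^2/s)^j,\qquad P_s^Dw_R\le C_j(R^2/s)^jw_R\qquad\mbox{in $D$, for $s>0$}.
$$
\item[{\rm(II)}] For each $\ell\ge1$ there is $C_\ell$, independent of $R$, such that, for $z\in S_a$ and $R^2\le s\le\ell R^2$,
$$
\begin{array}{ll}
k(z,y,s)\le C_\ell/M(R) & \mbox{if $|y|=a$ or $|y|\ge R$},\vspace{3pt}\\
k(z,y,s)\ge C_\ell^{-1}/M(R) & \mbox{if $|y|=a$}.
\end{array}
$$
\end{itemize}
\end{proposition}

We begin with two lemmas which do not need $(P)$.

\begin{lemma}\label{green}
Let $D$ be an annulus, $\lambda\ge0$, $r>0$ and $\Xi\succeq1/\gamma(r)$. Suppose that
$$
\bar f(s)^2\preceq\Xi\left(\E(f)+\lambda\|f\|_{L^2(\mu)}^2\right),\qquad r/4<s<4r,
$$
for all nonnegative $f\in H_0^1(D)$, extended by zero.
Then $(\lambda-L_D)^{-1}\chi_{Z_r}\preceq m(r)\,\Xi$ in $D$.
\end{lemma}
{\bf Proof.}
Let $v:=(\lambda-L_D)^{-1}\chi_{Z_r}\ge0$ and $I:=\int_{D(r/4,4r)}v\,d\mu$. Then
$$
I^2\preceq m(r)^2\Xi\left(\E(v)+\lambda\|v\|_{L^2(\mu)}^2\right)=m(r)^2\Xi\int_{Z_r}v\,d\mu\le m(r)^2\Xi\,I.
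$$
The zero extension of $v$ satisfies $-Lv\le\chi_{Z_r}$ in $\Omega$. By local boundedness,
$$
\sup_{Z_r}v\preceq I/m(r)+r^2\preceq m(r)\,\Xi.
$$
The maximum principle extends this bound to $D$. $\Box$

\begin{lemma}\label{diag}
If $M$ is finite, then $k(z,z,t)\succeq1/M(\sqrt t)$ for $z\in B_{\sqrt t}$ and $t>0$.
\end{lemma}
{\bf Proof.}
Let $R:=\sqrt t$ and $v(s):=P_s\chi_{B_{2R}}$. For $x\in S_R$ and $0<s\le t$, \eqref{poly} and \eqref{gauss} give
$$
v(x,s)\succeq\int_{B(x,\sqrt s/2)}K(x,y,s)\,dy\succeq1.
$$
Since $v(0)=1$ in $B_{2R}$, the comparison principle yields $v\ge c\,\eta_{b,R}$ in $D(b,R)\times(0,t]$, with $c>0$ independent of $b$ and $t$.
Letting $b\to0$, we get $v\ge c$ in $B_R\times(0,t]$. Therefore
$$
k(z,z,t)=\int k(z,y,t/2)^2d\mu(y)\ge\frac{v(z,t/2)^2}{M(2R)}\succeq\frac1{M(R)}.\qquad\Box
$$

\noindent{\bf Proof of Proposition~\ref{P3} (I).}
We claim that
\begin{equation}\label{G}
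G_D1\preceq R^2,\qquad G_Dw_R\preceq R^2w_R\qquad\mbox{in }D.
\end{equation}
Let $D=D(b,a)$ and $r_i:=2^{-i}a$ for $i\ge1$.
By \eqref{res}, Lemma~\ref{green} applies with $\lambda=0$, $r=r_i$ and $\Xi=\rho(r_i/4,4a)\asymp\rho(r_i,4a)$.
Since $\sum_{r_i<s}m(r_i)\preceq M(s)$, Lemma~\ref{cons}(ii) gives
$$
G_D1\preceq\sum_{i\ge1}m(r_i)\rho(r_i,4a)\preceq\int_0^{4a}\frac{M(s)}{s\gamma(s)}\,ds\preceq R^2.
$$
As $w_R$ is constant in $D$, this proves \eqref{G}.

Let $D=D(a,R)$ and $a\le r\le R$.
By \eqref{res} and Lemma~\ref{cons}(i), Lemma~\ref{green} applies with $\lambda=0$ and $\Xi=1/\gamma(r)$.
Thus $G_D\chi_{Z_r}\preceq r^2$, and a dyadic summation gives $G_D1\preceq R^2$.
Put $h(x):=1/\gamma(|x|)$ and $v:=G_Dh$, extended by zero. The symmetry of $G_D$ implies
$$
\int_{Z_r}v\,d\mu=\int_Dh\,G_D\chi_{Z_r}\,d\mu\preceq r^2\int_Dh\,d\mu\preceq r^2R^2.
$$
Local boundedness then gives, on $S_r$,
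$$
v\preceq\frac{r^2R^2}{m(r)}+\frac{r^2}{\gamma(r)}\preceq R^2h.
$$
By Lemma~\ref{cons}(ii), $w_R\asymp m(R)/M(R)+\gamma(R)h$ in $D$. Hence \eqref{G} holds in this case too.

Now let $f=1$ or $f=m(R)/M(R)+\eta_R$; the latter is comparable to $w_R$.
Since $f$ is positive and $Lf=0$ in $D$, the function $P_s^Df$ is nonincreasing in $s$. Hence, by \eqref{G},
$$
\frac{s^j}{j!}P_s^Df\le\int_0^\infty\frac{\tau^{j-1}}{(j-1)!}P_\tau^Df\,d\tau=G_D^jf\le(CR^2)^jf.\qquad\Box
$$

\noindent{\bf Proof of Proposition~\ref{P3} (II).}
Constants may depend on $\ell$ here.
By Lemma~\ref{cons}(i) with $R$ replaced by $a$, and by Lemma~\ref{cons}(ii),
$$
\rho(\kappa(a)/4,4a)\preceq1/\gamma(a)\preceq R^2/M(R).
$$
Let $f\in H_0^1(D(1/n,n))$, $a/4<r<4a$ and $\kappa(a)<r'<a$. Then \eqref{res} gives
$$
\bar f(r)^2\preceq\overline{f^2}(r')+\frac{R^2}{M(R)}\E(f).
$$
We average in $r'$ against $r'\gamma(r')\,dr'$, whose total mass is comparable to $M(a)\asymp M(R)$. The result is
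$$
\bar f(r)^2\preceq\frac{R^2}{M(R)}\left(\E(f)+R^{-2}\|f\|_{L^2(\mu)}^2\right).
$$
Applying Lemma~\ref{green} with $\lambda=R^{-2}$ and letting $n\to\infty$, we find
$$
\int_0^\infty e^{-\tau/R^2}[P_\tau\chi_{Z_a}](y)\,d\tau\preceq\frac{m(a)R^2}{M(R)},\qquad y\in\Omega.
$$
For $z\in S_a$ and $\tau\ge a^2$, the parabolic Harnack inequality at scale $a$ gives
$m(a)k(z,y,\tau)\preceq[P_{\tau+a^2}\chi_{Z_a}](y)$. Since $a\le R/4$, it follows that
\begin{equation}\label{avg}
\int_{R^2/2}^{(\ell+2)R^2}k(z,y,\tau)\,d\tau\preceq\frac{R^2}{M(R)},\qquad z\in S_a,\ y\in\Omega.
\end{equation}
The function $k(z,z,\cdot)$ is nonincreasing, and $k(z,y,s)^2\le k(z,z,s)k(y,y,s)$.
So \eqref{avg} proves the upper bound for $|y|=a$.
If $|y|\ge R$, the Harnack inequality in $y$ at scale $R$ gives $k(z,y,s)\preceq k(z,y,\tau)$ for $s+R^2\le\tau\le s+2R^2$, and \eqref{avg} applies again.

Finally, for $y,z\in S_a$, the Harnack inequality at scale $a$ and Lemma~\ref{diag} yield
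$k(z,y,s)\succeq k(z,z,s-a^2)\succeq1/M(R)$. $\Box$

\section{Estimates of the heat kernel}
Define
$$
F_R(x,y):=\frac1{M(R)}+\frac{w_R(x)w_R(y)}{m(R)}.
$$
The aim of this section is the following estimate.

\begin{proposition}\label{P4}
Assume $(P)$. There is $C$ such that
$$
C^{-1}F_{\sqrt t}(x,y)e^{-\frac{C|y|^2}t}\le k(x,y,t)\le CF_{\sqrt t}(x,y)e^{-\frac{|y|^2}{Ct}}
$$
for all $t>0$ and $x,y\in\Omega$ with $|x|\le\sqrt t$.
\end{proposition}

By Lemma~\ref{cons}(iv), \eqref{poly} and \eqref{M}, there is $d_1>0$ such that
\begin{equation}\label{F}
C^{-1}\ell^{-d_1}F_R\le F_{R'}\le C\ell^{d_1}F_R\qquad\mbox{if }R\le R'\le\sqrt\ell R.
\end{equation}
In the next two proofs we write $t=\ell R^2$, where $\ell\ge2$ is a large constant, and $a=\kappa(R)/4$.
Only the constants denoted by $C_\ell$ depend on $\ell$ until $\ell$ is fixed.

\begin{lemma}\label{up}
Assume $(P)$. Then $k(x,y,t)\preceq F_{\sqrt t}(x,y)$ for $|x|\le\sqrt t$ and $y\in\Omega$.
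\end{lemma}
{\bf Proof.}
Fix $T>0$ and $n>\sqrt T$, and set
$$
{\mathcal S}:=\sup\left\{\frac{k_n(x,y,t)}{F_{\sqrt t}(x,y)}:\ 0<t\le T,\ 0<|x|\le\sqrt t,\ y\in\Omega\right\}.
$$
This is finite, because only times $t\ge n^{-2}$ contribute and $F_{\sqrt t}\ge1/M(\sqrt T)$.
It suffices to bound ${\mathcal S}$ independently of $n$ and $T$. Let $t=\ell R^2\le T$.

Fix $y\in\Omega$ and $s\in[3t/4,t]$, and suppose that, for some number $\alpha$,
\begin{equation}\label{hyp}
k_n(z,y,\tau)\le\alpha F_R(z,y)\quad\mbox{for }z\in S_a\cup S_R,\ \ s-t/4\le\tau\le s.
\end{equation}
We claim that then, for every $j\ge1$,
\begin{equation}\label{step}
k_n(x,y,s)\le(C\alpha+\epsilon{\mathcal S})F_R(x,y)\quad\mbox{for }x\in B_R,\qquad\epsilon:=C_j\ell^{d_1-j}.
\end{equation}
We may assume $|x|\ne a$. Let $D=D(a,R)$ if $|x|>a$, and $D=D(b,a)$ with $b<\min\{|x|,1/n\}$ if $|x|<a$.
The comparison principle in $D\cap\{|x|>1/n\}$ gives
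$$
k_n(x,y,s)\le\alpha\sup_{S_a}F_R(\cdot,y)+\alpha\,\eta_R(x)\sup_{S_R}F_R(\cdot,y)+P^D_{t/4}[k_n(\cdot,y,s-t/4)](x).
$$
We have $F_R(\cdot,y)\preceq1/M(R)$ on $S_a$, $F_R(\cdot,y)\preceq1/M(R)+w_R(y)/m(R)$ on $S_R$, and $\eta_R\preceq w_R\preceq1$.
Hence the first two terms are at most $C\alpha F_R(x,y)$.
Since $R^2\le s-t/4\le\ell R^2$, \eqref{F} gives $k_n(\cdot,y,s-t/4)\le C\ell^{d_1}{\mathcal S}F_R(\cdot,y)$ in $B_R$.
By Proposition~\ref{P3}(I), the last term is at most $\epsilon{\mathcal S}F_R(x,y)$. This proves the claim.

If $|y|=a$ or $|y|\ge R$, then \eqref{hyp} holds with $\alpha=C_\ell$ for every $s\in[3t/4,t]$, by Proposition~\ref{P3}(II) and \eqref{kout}.
So \eqref{step} holds for these $y$ and $s$.
By the symmetry of $k_n$ and $F_R$, this shows that \eqref{hyp} holds for every $y\in B_R$ and $s=t$, with $\alpha=C_\ell+\epsilon{\mathcal S}$.
A second use of the claim gives
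$$
k_n(x,y,t)\le(C_\ell+C\epsilon{\mathcal S})F_R(x,y)
$$
whenever one of $x,y$ lies in $B_R$.
For $R\le|x|\le\sqrt t$ and $|y|\ge R$, the same bound follows from \eqref{kout}.
By \eqref{F} we arrive at
$$
{\mathcal S}\le C_\ell+C_j\ell^{2d_1-j}{\mathcal S}.
$$
Fix $j>2d_1$, and then $\ell$ so large that $C_j\ell^{2d_1-j}\le1/2$. Then ${\mathcal S}\le2C_\ell$. $\Box$

\begin{lemma}\label{low}
Assume $(P)$. There is $\delta\in(0,1)$ such that $k(x,y,t)\succeq F_{\sqrt t}(x,y)$ for $|x|,|y|\le\delta\sqrt t$.
\end{lemma}
{\bf Proof.}
Let $u\ge0$ solve $\partial_tu=Lu$ in $\Omega\times(0,\infty)$. Let $s\in[3t/4,t]$ and $J:=[s-t/4,s]$.
Suppose that $Lf=0$ in an annulus $D$, with $f=1$ on one boundary sphere $S$ and $f=0$ on the other.
The comparison principle gives
$$
u(x,s)\ge\left(f(x)-[P^D_{t/4}f](x)\right)\inf_{S\times J}u,\qquad x\in D.
$$
First take $f=1-\eta_R$ in $D(a,R)$, and $f=\eta_{b,a}$ in $D(b,a)$ with $b\to0$.
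By Lemma~\ref{harm}, Lemma~\ref{cons}(iii) and Proposition~\ref{P3}(I), for large $\ell$ we obtain
\begin{equation}\label{l1}
u(x,s)\succeq\inf_{S_a\times J}u\qquad\mbox{if }|x|\le R/2.
\end{equation}
Next take $f=\eta_R$ in $D(a,R)$. Then $P^D_{t/4}\eta_R\le C\ell^{-1}(m(R)/M(R)+\eta_R)$. So, for large $\ell$,
\begin{equation}\label{l2}
u(x,s)\ge\frac12\eta_R(x)\inf_{S_R\times J}u\qquad\mbox{if }\eta_R(x)\ge m(R)/M(R).
\end{equation}

Fix such an $\ell$, and let $|x|,|y|\le R/2$.
Applying \eqref{l1} to $k$ in each variable in turn, and using Proposition~\ref{P3}(II), we get $k(x,y,t)\succeq1/M(R)$.
If $\eta_R(x)$ and $\eta_R(y)$ are both at least $m(R)/M(R)$, then \eqref{l2} in each variable and \eqref{kout} give
$$
k(x,y,t)\succeq\eta_R(x)\eta_R(y)/m(R).
$$
Otherwise the right-hand side is at most $1/M(R)$, and the inequality still holds.
By Lemma~\ref{cons}(iii) and \eqref{F}, the lemma follows with $\delta=1/(2\sqrt\ell)$. $\Box$
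\medskip

\noindent{\bf Proof of Proposition~\ref{P4}.}
Put $R:=\sqrt t$. For $|y|\le2R$, the upper bound is Lemma~\ref{up}.
Let $|y|>2R$ and $y_0\in S_R$. For $z\in S_R$ and $0<s\le t$, \eqref{gauss}, \eqref{poly} and \eqref{kout} give
$$
k(z,y,s)\preceq\frac{s^{-\frac N2}e^{-\frac{|y|^2}{Cs}}}{U(z)U(y)}\preceq\frac{e^{-\frac{|y|^2}{C't}}}{m(R)}\preceq e^{-\frac{|y|^2}{C't}}k(z,y_0,s+t).
$$
The function $k_n(\cdot,y,\cdot)$ has zero initial values in $B_R$ and vanishes on $S_{1/n}$.
We apply the comparison principle in $D(1/n,R)\times(0,t]$ and let $n\to\infty$. By Lemma~\ref{up},
$$
k(x,y,t)\preceq e^{-\frac{|y|^2}{C't}}k(x,y_0,2t)\preceq e^{-\frac{|y|^2}{C't}}F_R(x,y).
$$

For the lower bound put $r:=\delta\sqrt{t/2}$, and note that $w_R\asymp1$ outside $B_r$.
If $|x|,|y|\le r$, use Lemma~\ref{low}. If $|x|,|y|\ge r$, use \eqref{kout}.
If $|x|\le r<|y|$, take $y_0\in S_r$. Then \eqref{chain}, \eqref{poly} and Lemma~\ref{low} give
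$$
k(x,y,t)\succeq e^{-\frac{C|y|^2}t}k(x,y_0,t/2)\succeq e^{-\frac{C|y|^2}t}F_R(x,y).
$$
The case $|y|\le r<|x|\le R$ follows by exchanging $x$ and $y$. $\Box$

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}
{\bf Proof of Theorem~\ref{T2}.}
Assume (a), and put $R:=\sqrt t$. We have $m(R)=t^{N/2}\bar U(R)^2$ and
$$
U(x)w_R(x)\asymp\frac{m(R)}{M(R)}U(x)+\bar U(R)W(x,t),\qquad x\in B_R.
$$
Since $w_R\preceq1$, it follows for $x\in B_R$ that
$$
U(x)U(y)F_R(x,y)\asymp\frac{U(x)U(y)}{M(R)}+t^{-\frac N2}W(x,t)W(y,t)\times
\left\{\begin{array}{ll}1 & \mbox{if }|y|<R,\\ U(y)/\bar U(R) & \mbox{if }|y|\ge R.\end{array}\right.
$$
For such $x$, the quantities $t+|y|^2$, $t+|x-y|^2$ and $t+|x|^2+|y|^2$ are comparable.
By \eqref{poly}, the factor $U(y)/\bar U(R)$ can be absorbed into the Gaussian.
Hence Proposition~\ref{P4} gives (b) when one of $x,y$ lies in $B_R$.
If $|x|,|y|\ge R$, the first term of ${\mathcal K}_b$ is bounded by a constant times the second term of ${\mathcal K}_{4b}$, by \eqref{poly} and \eqref{M}. So (b) follows from \eqref{gauss}.

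Clearly (b) implies (c). Assume (c). Let $r>0$, $t:=4r^2$ and $0<b<\kappa:=\kappa(r)$.
Define $f:=\eta_{b,\kappa}$ in $D(b,\kappa)$, $f:=1-\eta_{\kappa,r}$ in $D(\kappa,r)$, and $f:=0$ elsewhere.
By Lemma~\ref{harm}, the spectral theorem and $P_t1\le1$,
$$
\frac1{\rho(b,\kappa)}+\frac1{\rho(\kappa,r)}\asymp\E(f)\ge\frac1t(f-P_tf,f)_{L^2(\mu)}
\ge\frac1{2t}\iint k(x,y,t)|f(x)-f(y)|^2d\mu\,d\mu.
$$
Restrict the integral to $x\in B_\kappa$ and $y\in D(r,2r)$, and let $b\to0$. We obtain
$$
\frac1{\rho(\kappa,r)}\succeq\frac{M(\kappa)m(r)}{r^2M(2r)}\succeq\gamma(r),
$$
which is $(P)$. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.}
Write $X=L^{p,\sigma}$, $X'=L^{p',\sigma'}$, $Y=L^{q,\theta}$, $R=\sqrt t$ and $W=W(\cdot,t)$.
We use two standard facts (see \cite{BS}).
An operator with kernel $f(x)g(y)$, where $f,g\ge0$, has norm comparable to $\|f\|_Y\|g\|_{X'}$ from $X$ to $Y$.
The norm of $e^{t\Delta}$ from $X$ to $Y$ is comparable to $t^{-\frac N2(\frac1p-\frac1q)}$.

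By \eqref{M}, $E_R$ contains $D((1-\delta_0)R,R)$, where $W\asymp1$. Together with \eqref{mono}, this gives
$$
\|W\|_{Y(E_R)}\succeq R^{\frac Nq},\quad\|W\|_{X'(E_R)}\succeq R^{\frac N{p'}},\quad
\|W\|_{L^2(E_R)}^2\asymp R^{N-2}\int_{\kappa(R)}^R\frac{\gamma(R)}{\gamma(s)}s\,ds\asymp R^N.
$$
Consequently,
\begin{equation}\label{Psi}
\Phi(U_*,E_R)\asymp t^{-\frac N2}\|W\|_{X'(E_R)}\|W\|_{Y(E_R)}\succeq t^{-\frac N2(\frac1p-\frac1q)}.
\end{equation}
On $B_R\times B_R$, Theorem~\ref{T2}(b) bounds $K$ from below by a constant times each of the kernels $U(x)U(y)/M(R)$ and $t^{-N/2}W(x)W(y)$.
Since $K\ge0$, the lower bound in \eqref{main} follows.

For the upper bound, Theorem~\ref{T2}(b) gives
$$
K(x,y,t)\preceq\frac{\tilde U(x)\tilde U(y)}{M(R)}+t^{-\frac N2}\tilde W(x)\tilde W(y)+t^{-\frac N2}e^{-\frac{|x-y|^2}{Ct}},
$$
where $\tilde U:=Ue^{-|x|^2/Ct}$ and $\tilde W:=W\chi_{E_R}+e^{-|x|^2/2Ct}$. By \eqref{poly},
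$$
\|\tilde U\|_Y\preceq\|U\|_{Y(B_R)}+\bar U(R)R^{\frac Nq}\preceq\|U\|_{Y(B_R)},\qquad\|\tilde W\|_Y\preceq\|W\|_{Y(E_R)},
$$
and likewise in $X'$. The two facts above and \eqref{Psi} complete the proof. $\Box$

\begin{remark}\label{second}\rm
The second term in \eqref{main} can dominate both terms in \eqref{cor}.
Let $N\ge3$ and $(N-2)/2<A_0<N-2$.
Choose a smooth positive radial function $U$, constant near $0$, such that $A(r):=-rU'/U$ takes values in $[A_0,N+2]$ for $r\ge1$ and $rA'(r)$ is bounded.
Require $A=A_0$ on the intervals $[r_j,jr_j]$, and $A=N+2$ for $r\ge1$ outside the intervals $[r_j/2,2jr_j]$.
If $r_j$ grows fast enough, then $U\preceq(1+|x|)^{-N-1}$.

The potential $V:=\Delta U/U$ satisfies $(V)$, and $(P)$ holds because $\gamma$ decreases at a power rate for $r\ge1$.
For $p=q=1$ and $t\ge1$, the right-hand side of \eqref{cor} is bounded.
But $\kappa$ is bounded, so for $\sqrt t=jr_j$ with $j$ large we have $W=j^{N-2-A_0}$ on $S_{r_j}\subset E_{\sqrt t}$.
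By \eqref{Psi}, $\|e^{-tH}\|_{(L^1\to L^1)}$ is unbounded.
\end{remark}

\section{Proofs of Theorem~\ref{T3} and Corollary~\ref{C1}}
{\bf Proof of Theorem~\ref{T3} (I).}
Consider one of the two ends $0$ and $\infty$, with its function $\Theta$.
Let $\psi>0$ be a first eigenfunction of $-\Delta_{{\bf S}^{N-1}}+\Theta$, and set
$$
g(s):=e^{\frac{N-2}2s}\int_{{\bf S}^{N-1}}U(e^s\xi)\psi(\xi)\,d\xi,\qquad z:=\frac{g'}g,\qquad s\in\R.
$$
Then $g(s)^2\asymp\gamma(e^s)$. The equation for $U$ gives
$$
g''=\tilde Qg,\qquad z'=\tilde Q-z^2,
$$
where $\tilde Q(s)$ is the average of $Q(e^s\xi)$ with weight $U(e^s\xi)\psi(\xi)$.
For $b>0$ we make two observations.

(A) \emph{If $\limsup Q<b^2$ at an end, then $z\ge-b$ near that end.}
Indeed, $\tilde Q\le(1-\epsilon)b^2$ near the end for some $\epsilon>0$.
If $z(s_0)<-b$ at a point $s_0$ close enough to the end, then $z'\le-\epsilon z^2$ from $s_0$ on.
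So $z$ blows up by the time $s_0+1/(\epsilon b)$, which contradicts $g>0$.

(B) \emph{If $\liminf Q>b^2$ at $0$, then $z\ge0$ near $s=-\infty$.
If $\liminf Q>b^2$ at $\infty$, then either $z\ge0$ for all large $s$, or $z\le-b$ for all large $s$.}
In the first case $g$ is convex near $-\infty$. If $g'<0$ at some point there, then $g(s)\succeq|s|$ as $s\to-\infty$.
This gives $\rho(0,1)\asymp\int_{-\infty}^0g^{-2}ds<\infty$, contrary to \eqref{U}.
In the second case, for large $s$, $z'$ is bounded below by a positive constant wherever $|z|\le b$.
So once $z>-b$, it eventually becomes nonnegative and remains so.

By $(O)$, (A) and (B), there is $b<1$ such that $z\ge-b$ near $s=-\infty$. Hence
\begin{equation}\label{rev}
m(r')\preceq(r'/r)^{2-2b}m(r)\qquad\mbox{for }0<r'\le r
\end{equation}
when $r\le1$. This implies $M(r)\asymp m(r)$, $\kappa(r)\asymp r$, and the inequality in $(P)$, for $r\le1$.

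At $s=+\infty$ there are two possibilities.
If $z\ge-b$ eventually for some $b<1$, then \eqref{rev} and its consequences hold for all $r>0$.
Otherwise $z\le-b$ eventually for some $b>0$.
Then $\gamma(r)\preceq(r'/r)^{2b}\gamma(r')$ for $\kappa(1)\le r'\le r$, and so
$$
\rho(\kappa(r),r)\le\rho(\kappa(1),r)\preceq1/\gamma(r),\qquad r\ge1.\qquad\Box
$$

\noindent{\bf Proof of Corollary~\ref{C1}.}
Here $Q$ has a limit $Q_\infty$ at infinity, so $(O)$ and \eqref{main} hold. Put $R:=\sqrt t$.
In view of \eqref{Psi}, it suffices to bound $\Phi(U_*,E_R)$ by the right-hand side of \eqref{cor}.
If $\kappa(R)\asymp R$, then $W\asymp1$ in $E_R$ and $\Phi(U_*,E_R)\asymp t^{-\frac N2(\frac1p-\frac1q)}$.
By the preceding proof, this leaves only the case where $R\ge1$, $Q_\infty\ge1$ and $z$ is eventually negative.

In that case (A) and (B) show that $z\to-\sqrt{Q_\infty}$.
Put $A:=(N-2)/2+\sqrt{Q_\infty}\ge N/2$ and $A_*:=N-2-A$. For each $\epsilon>0$,
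$$
R^{-A-\epsilon}\preceq\bar U(R)\preceq R^{-A+\epsilon},\qquad W\preceq(R/|x|)^{A_*+\epsilon}\quad\mbox{in }E_R\subset D(\kappa(1),R).
$$
Both sides of the desired inequality are symmetric in $(p',\sigma')$ and $(q,\theta)$, so we may assume $p'\le q$.
If $A_*<N/q$, then a small $\epsilon$ gives $\|W\|_{Y(E_R)}\preceq R^{N/q}$ and $\|W\|_{X'(E_R)}\preceq R^{N/p'}$, and we are done.
If $A_*\ge N/q$, then
$$
\|W\|_{Y(E_R)}\preceq R^{A_*+\epsilon},\qquad\|W\|_{X'(E_R)}\preceq R^{A_*+2\epsilon}+R^{\frac N{p'}+\epsilon},
$$
and therefore
$$
\Phi(U_*,E_R)\preceq R^{-4+3\epsilon}+R^{\frac N{p'}-A-2+2\epsilon}.
$$
On the other hand, $M(R)\preceq R^{2\epsilon}$, $\|U\|_{Y(B_R)}\succeq1$ and $\|U\|_{X'(B_R)}\succeq1+R^{\frac N{p'}-A-\epsilon}$. Hence
$$
\Phi(U,B_R)\succeq R^{-2\epsilon}+R^{\frac N{p'}-A-3\epsilon}.
$$
The choice $\epsilon=1/3$ finishes the proof. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T3} (II).}
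\emph{Step 1. Construction.}
Given numbers $\ell_j\ge6$, define $0=s_1<s_1'<s_2<\cdots$ and a continuous function $y:[0,\infty)\to(0,1)$ by
$$
\begin{array}{lll}
y(s)=\tanh(s_j+\ell_j-s) & \mbox{on }[s_j,s_j'], & \mbox{where }y(s_j')=1/\ell_j,\vspace{3pt}\\
y(s)=(s_j'+\ell_j-s)^{-1} & \mbox{on }[s_j',s_{j+1}], & \mbox{where }y(s_{j+1})=\tanh\ell_{j+1}.
\end{array}
$$
Then $\ell_j-1\le s_j'-s_j\le\ell_j$ and $\ell_j-2\le s_{j+1}-s_j'\le\ell_j-1$.
The function $g(s):=\exp(-\int_0^sy)$ satisfies $g''=g$ on the intervals of the first kind and $g''=0$ on those of the second kind.

Put $U(x):=|x|^{-(N-2)/2}g(\log|x|)$ for $|x|\ge1$, and extend it to a positive radial $C^{1,1}$ function on $\R^N$.
Both $U$ and $V:=\Delta U/U$ are bounded, and $|x|^2V+\omega_*\in\{0,1\}$ for $|x|\ge1$.
Since $U$ is a positive solution, $(V)$ holds. In this proof balls include the origin. The function
$$
\tau(r):=\frac1{|{\bf S}^{N-1}|}\int_0^r\frac{M(s)}{s\gamma(s)}\,ds
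$$
satisfies $L\tau(|x|)=1$.

Once $\ell_1,\dots,\ell_{j-1}$ are fixed, $s_j$ is bounded, and $U$ is bounded above and below on $B_{e^{s_j}}$, independently of $\ell_j$.
So we can choose $\ell_j\to\infty$ inductively such that, for $j\ge2$,
$$
M(e^{s_j})\le\ell_j\,m(e^{s_j}),\qquad\tau(e^{s_j})\le e^{2\ell_j}.
$$
Fix a large $j$, and write $\ell:=\ell_j$, $r_0:=e^{s_j'}\ge e^{\ell-1}$ and $m_0:=m(r_0)$. All constants below are independent of $j$.
We have $m\asymp m_0$ on $[e^{s_j},r_0]$ and $\gamma\asymp m_0/r_0^2$ on $[r_0,\ell r_0]$.
It follows that $M(r_0)\asymp\ell m_0$ and $\tau(r_0)\preceq\ell r_0^2$, and then that
$$
M(r)\asymp m_0\left(\ell+\frac{r^2}{r_0^2}\right),\qquad\tau(r)\asymp\ell r_0^2\log\frac r{r_0}+r^2\qquad\mbox{for }2r_0\le r\le\ell r_0.
$$
Set $r_1:=\sqrt\ell\,r_0$, $T=T_j:=\tau(r_1)\asymp r_0^2\ell\log\ell$ and $R:=\sqrt T$. Then
\begin{equation}\label{scales}
M(r_1)\asymp\ell m_0,\qquad M(R)\asymp m(R)\asymp m_0\ell\log\ell,\qquad\kappa(R)\asymp R,\qquad\tau(R)\asymp T.
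\end{equation}

\emph{Step 2. A lower bound.}
Write ${\mathcal N}(t):=\|e^{-tH}\|_{(L^1\to L^\infty)}=\|e^{-tH/2}\|_{(L^2\to L^\infty)}^2$.
The function $T-\tau(|x|)-t$ solves $\partial_tv=Lv$, is at most $T$ initially, and is nonpositive on $S_{r_1}$.
Hence it is at most $T\,P_t\chi_{B_{r_1}}$ in $B_{r_1}$. In particular $[P_{T/2}\chi_{B_{r_1}}](0)\ge1/2$.
By the Schwarz inequality and \eqref{scales},
\begin{equation}\label{NT}
{\mathcal N}(T)\ge U(0)^2k(0,0,T)\ge\frac{U(0)^2}{4M(r_1)}\succeq\frac{\log\ell}{m(R)}.
\end{equation}
For $(p,q)=(1,\infty)$ and $t=T$, the right-hand side of \eqref{main} is at most $C/M(R)+CT^{-N/2}\preceq1/m(R)$. Thus \eqref{main} fails.

\emph{Step 3. An upper bound at later times.}
Let $\|\phi\|_{L^2}=1$ and $u(t):=e^{-tH}\phi$. For $|x|\ge R$ and $t\ge T/2$, \eqref{gauss} gives
$$
|u(x,t)|\le K(x,x,T)^{1/2}\preceq T^{-\frac N4}=\bar U(R)\,m(R)^{-1/2}.
$$
Let $H_R$ be the Dirichlet realization of $H$ in $B_R$. By the comparison principle,
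$$
|u(t)|\le Cm(R)^{-1/2}U+e^{-(t-T/2)H_R}|u(T/2)|\qquad\mbox{in $B_R$, for $t\ge T/2$}.
$$
The Green operator of $L$ in $B_R$ maps $1$ to $\tau(R)-\tau(|x|)\le\tau(R)$.
So the first eigenvalue of $H_R$ is at least $1/\tau(R)\ge c/T$, with $c>0$.
Also $\|e^{-TH_R/2}\|_{(L^2\to L^\infty)}\le{\mathcal N}(T)^{1/2}$.
Taking $t=nT$ with $n\ge1$ and recalling that $U$ is bounded, we obtain
$$
{\mathcal N}(2nT)^{1/2}\le Cm(R)^{-1/2}+e^{-c(n-1)}{\mathcal N}(T)^{1/2}.
$$
By \eqref{NT},
$$
\limsup_{j\to\infty}\frac{{\mathcal N}(2nT_j)}{{\mathcal N}(T_j)}\le e^{-2c(n-1)}\qquad\mbox{for every }n\ge1.
$$
If we had ${\mathcal N}(t)\le C{\mathcal N}(2t)$ for all large $t$, then for $n=2^i$ the left-hand side would be at least $C^{-i-1}$.
This is impossible for large $i$, and \eqref{nondoubling} follows. $\Box$

\end{document}
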